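\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of global well-posedness for DNLS]
{An elementary proof of global well-posedness for the derivative nonlinear
Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
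Bahouri and Perelman proved that the derivative nonlinear Schr\"odinger equation on the
line is globally well-posed in $H^{\frac12}(\R)$, with no restriction on the mass, and
that every solution stays bounded in this space. We give a short proof of their theorem.
It rests on one observation: if the potential has little mass near a given frequency, then
the ratio of the two components of the Jost solution stays in the unit disc along a
suitable path of spectral parameters. This singles out a conserved branch of the logarithm
of the transmission coefficient, which measures the mass above that frequency. Besides the
local Cauchy theory, only the Lax pair and elementary inequalities are used. The resulting
bound is linear in the $H^{\frac12}$ norm of the data, with a constant that depends only on
the mass.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with the long time existence of solutions to the derivative nonlinear
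Schr\"odinger equation (DNLS)
\begin{equation}\label{dnls}
iu_t+u_{xx}=-i\partial_x(|u|^2u),\quad x\in\R,
\end{equation}
supplemented with the data
\begin{equation}\label{id}
u|_{t=0}=u_0\in H^{\frac12}(\R).
\end{equation}
The opposite sign in front of the nonlinearity is covered by the reflection $x\mapsto-x$.

Equation \eqref{dnls} comes from the theory of Alfv\'en waves in plasmas \cite{MOMT,Mj},
and its complete integrability was discovered by Kaup and Newell \cite{KN}. The mass
$\|u\|_{L^2}^2$ is conserved. It is also left unchanged by the scaling
\begin{equation}\label{scaling}
u_\mu(t,x)=\sqrt\mu\,u(\mu^2t,\mu x),\quad \mu>0,
\end{equation}
which maps solutions to solutions.

Local well-posedness in $H^{\frac12}(\R)$ is due to Takaoka \cite{T}. Global solutions were
first obtained under a restriction on the mass: below $2\pi$ by Hayashi and Ozawa
\cite{HO}, then below $4\pi$ by Wu \cite{W} in $H^1(\R)$ and by Guo and Wu \cite{GW} in
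$H^{\frac12}(\R)$. The value $4\pi$ is the mass of the algebraic solitons, on which all the
other polynomial conservation laws vanish. For data in the weighted space $H^{2,2}(\R)$,
Jenkins, Liu, Perry and Sulem \cite{JLPS} removed the restriction by inverse scattering.

The case of arbitrary data in $H^{\frac12}(\R)$ was settled by Bahouri and Perelman
\cite{BP}. They combine regularized determinants, trace formulas, a profile decomposition,
a rigidity theorem for the profiles and iterated B\"acklund transformations. A second
approach to large data is due to Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV} who,
following the work of Killip, Ntekoume and Vi\c{s}an \cite{KNV} below $4\pi$, proved that
orbits are equicontinuous in $L^2$. Their argument uses a factorization of the perturbation
determinant, a trace formula, and an induction on the number of eigenvalues, which are
removed by B\"acklund transformations. Later developments include bounds in higher Sobolev
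spaces \cite{BLP}, well-posedness in $L^2(\R)$ \cite{HKNV}, and global well-posedness in
$H^1$ on the circle \cite{BP2}.

\medskip
Our aim is to give an elementary proof of the theorem of \cite{BP}, in the following
quantitative form.

\begin{theorem}\label{main}
{\sl The Cauchy problem \eqref{dnls}--\eqref{id} is globally well-posed in
$H^{\frac12}(\R)$. Moreover, for every $M\geq1$ there is a constant $C_M$ such that, if
$\|u_0\|_{L^2}^2\leq M$, then
\begin{equation}\label{bound}
\sup_{t\in\R}\|u(t)\|_{H^{\frac12}}\leq C_M\|u_0\|_{H^{\frac12}}.
\end{equation}}
\end{theorem}

\begin{remark}
{\sl The proof gives $C_M\leq e^{CM^7}$. For Schwartz solutions, it also gives the analogue
of \eqref{bound} in $\dot H^s(\R)$, $0<s\leq1$, and the equicontinuity of orbits proved in
\cite{HKV}. See Remark~\ref{further}.}
\end{remark}

Like the earlier proofs, ours is based on the conservation of the reciprocal $a_u$ of the
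transmission coefficient, and several ideas are borrowed. The use of $\ln a_u$ away from
the spectrum as a source of a priori bounds goes back to \cite{KVZ,KT}. That its imaginary
part controls the $\dot H^{\frac12}$ norm of a DNLS solution, and that the winding of
$a_u$ matters, was understood in \cite{BP}. The functional $\beta_u$ below and the
summability of the errors over all scales are in \cite{KNV}. Working at a scale where $u$
has little mass, found by the pigeonhole principle, is the strategy of \cite{HKV}. Finally,
the identity \eqref{flux}, integrated over the whole line for an eigenfunction, is used in
\cite{BP} to locate the zeros of $a_u$, and a related zero-free region is given in
\cite{HKV}.

The new step is Proposition~\ref{disc}. There we integrate \eqref{flux} over half-lines,
for the Jost solution itself. This identifies the right branch of $\ln a_u$ directly,
wherever the eigenvalues may lie, so that they need be neither counted nor removed. The
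branch is then estimated by means of the classical Riccati equation. We use no
determinant, trace formula, compactness argument or B\"acklund transformation. The only
results taken from the literature are the two local statements recalled in
Section~\ref{local} and the Lax pair, which can be checked by direct computation.

\medskip
The paper is organized as follows. In Section~\ref{prelim}, we define $a_u$, construct its
logarithm and estimate it. Section~\ref{proof} contains the proof of Theorem~\ref{main}.
Two routine verifications are left to the appendices: the conservation of $a_u$, and three
inequalities of Fourier analysis.

\smallskip
The Fourier transform is normalized to be unitary on $L^2(\R)$, and we set
$\|u\|_{\dot H^s}^2=\int|\xi|^{2s}|\hat u|^2d\xi$ and
$\|u\|_{H^{\frac12}}^2=\|u\|_{L^2}^2+\|u\|_{\dot H^{\frac12}}^2$. Primes denote derivatives
in $x$, and $|\cdot|$ is the Hermitian norm on $\C^2$. We write $C$ for absolute constants
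and $C_M$ for constants depending only on $M$. The number $M\geq1$ is always an upper bound
for the mass.

\section{Preliminary results on the Kaup--Newell spectral problem}\label{prelim}

\subsection{The Jost solution and the function $a_u$}
Let $u\in\cS(\R)$, and let $\lam$ belong to the closed quadrant
$Q=\{\re\lam\geq0,\ \im\lam\geq0\}$, so that $\im\lam^2\geq0$. The Kaup--Newell spectral
problem is the system
\begin{equation}\label{sp}
\psi_1'=-i\lam^2\psi_1+\lam u\psi_2,\qquad \psi_2'=i\lam^2\psi_2-\lam\bar u\psi_1 .
\end{equation}
Its Jost solution is $\psi=e^{-i\lam^2x}m$, where $m=(m_1,m_2)$ is the bounded solution of
\begin{equation}\label{volterra}
m_1(x)=1+\lam\int_{-\infty}^xu\,m_2\,dy,\qquad
m_2(x)=-\lam\int_{-\infty}^xe^{2i\lam^2(x-y)}\,\bar u\,m_1\,dy .
\end{equation}
This Volterra system is solved by iteration, the $n$-th term being bounded by
$(|\lam|\|u\|_{L^1})^n/n!$. Hence $m$ is continuous in $(x,\lam)\in\R\times Q$, and
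$m(x)\to(1,0)$ as $x\to-\infty$. We define
\[
a_u(\lam)=\lim_{x\to+\infty}m_1(x,\lam),\quad\lam\in Q.
\]
For $u_\mu(x)=\sqrt\mu\,u(\mu x)$, a change of variables in \eqref{volterra} gives
\begin{equation}\label{sca}
a_{u_\mu}(\lam)=a_u(\lam/\sqrt\mu).
\end{equation}
The following fact is classical \cite{KN}. Its proof is recalled in
Appendix~\ref{appA}.

\begin{lemma}\label{cons}
{\sl If $u\in C^1(I;\cS(\R))$ solves \eqref{dnls} on an interval $I$, then
$\|u(t)\|_{L^2}$ and $a_{u(t)}(\lam)$, $\lam\in Q$, do not depend on $t\in I$.}
\end{lemma}

\subsection{Two measures of the frequency distribution}
Given $u\in L^2(\R)$ and $\kappa>0$, we put
\[
w_\kappa(x)=(2\kappa+\partial_x)^{-1}\bar u\,(x)
=\int_{-\infty}^xe^{-2\kappa(x-y)}\bar u(y)\,dy,
\]
and
\begin{equation}\label{defbd}
\beta_u(\kappa)=\|w_\kappa'\|_{L^2}^2
=\int_\R\frac{\xi^2|\hat u(\xi)|^2}{\xi^2+4\kappa^2}\,d\xi,\qquad
\delta_u(\kappa)=\sqrt\kappa\,\|w_\kappa\|_{L^\infty}.
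\end{equation}
One should think of $\beta_u(\kappa)$ as the mass carried by the frequencies above
$\kappa$, whereas $\delta_u(\kappa)$ is small as soon as there is little mass at
frequencies comparable to $\kappa$. Clearly $\beta_u\leq\|u\|_{L^2}^2$, the function
$\beta_u(\kappa)$ is nonincreasing, and $\kappa^2\beta_u(\kappa)$ is nondecreasing. We also
have
\begin{equation}\label{scb}
\beta_{u_\mu}(\kappa)=\beta_u(\kappa/\mu),\qquad
\delta_{u_\mu}(\kappa)=\delta_u(\kappa/\mu),
\end{equation}
and
\begin{equation}\label{norms}
\int_0^\infty\beta_u(\kappa)\,d\kappa=\frac\pi4\|u\|_{\dot H^{\frac12}}^2,\qquad
\lim_{\kappa\to\infty}4\kappa^2\beta_u(\kappa)=\|u\|_{\dot H^1}^2 .
\end{equation}
The next inequalities are proved in Appendix~\ref{appB}.

\begin{lemma}\label{fourier}
{\sl There is an absolute constant $C_0>0$ such that, if $\|u\|_{L^2}^2\leq M$, then for
all $\kappa,R>0$,
\begin{gather}
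\delta_u(\kappa)^4\leq\tfrac14\|u\|_{L^2}^2\,\beta_u(\kappa),\label{F1}\\
\delta_u(\kappa)^4\leq\frac{M^2R^2}{\kappa^2}+4\beta_u(R)\beta_u(\kappa),\label{F2}\\
\int_0^\infty\delta_u(\kappa)^2\,\frac{d\kappa}\kappa\leq C_0M.\label{F3}
\end{gather}}
\end{lemma}

\subsection{Construction of a logarithm of $a_u$}
In the rest of this section we work at the scale $\kappa=1$, and we write $w=w_1$,
$\beta=\beta_u(1)$ and $\delta=\delta_u(1)=\|w\|_{L^\infty}$. Our assumption will be
\begin{equation}\label{H}
u\in\cS(\R),\qquad\|u\|_{L^2}^2\leq M,\qquad\delta_u(1)\leq\frac1{16M}.
\end{equation}
Let $\Gamma\subset Q$ be the path that goes from $0$ to $i$ along the imaginary axis, and
then from $i$ to $e^{i\pi/4}$ along the unit circle:
\[
\Gamma=\{is:\ 0\leq s\leq1\}\cup
\big\{e^{i\theta}:\ \tfrac\pi4\leq\theta\leq\tfrac\pi2\big\}.
\]

\begin{proposition}\label{disc}
{\sl Under the assumption \eqref{H}, the Jost solution satisfies
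\[
|\psi_2(x,\lam)|<|\psi_1(x,\lam)|,\quad\forall\,x\in\R,\ \lam\in\Gamma.
\]}
\end{proposition}

\begin{proof}
Set $p=\bar\psi_1\psi_2$. By \eqref{sp},
\[
(|\psi_1|^2)'=2\im(\lam^2)|\psi_1|^2+2\re(\lam up),\qquad
(|\psi_2|^2)'=-2\im(\lam^2)|\psi_2|^2-2\re(\bar\lam up),
\]
and therefore
\begin{equation}\label{flux}
\big(|\psi_1|^2-|\psi_2|^2\big)'=4\re\lam\,\big(\im\lam\,|\psi|^2+\re(up)\big).
\end{equation}
If $\re\lam=0$, then $|\psi_1|^2-|\psi_2|^2$ is constant, and equal to its limit $1$ at
$-\infty$.

It remains to treat $\lam=e^{i\theta}$ with $\frac\pi4\leq\theta<\frac\pi2$. In that case
$\im\lam^2>0$, so $\psi$ and $\psi'$ decay exponentially at $-\infty$. Fix $x\in\R$ and
consider the finite quantities
\[
N=\int_{-\infty}^x|\psi|^2dy>0,\qquad J=\int_{-\infty}^x|\psi||\psi'|\,dy .
\]
We have $|\psi|^2\leq2J$ on $]-\infty,x]$, and $|\psi'|\leq(1+|u|)|\psi|$ by \eqref{sp}.
The Cauchy--Schwarz inequality gives
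\[
J\leq N+\sqrt{2J}\,\sqrt{MN}\leq N+MN+\tfrac12J,
\]
whence $J\leq4MN$. We now write $u=2\bar w+\bar w'$ and integrate by parts:
\[
\int_{-\infty}^xup\,dy=\bar w(x)p(x)+\int_{-\infty}^x\bar w\,(2p-p')\,dy .
\]
Since $2|p|\leq|\psi|^2$ and $|p'|\leq|\psi||\psi'|$, so that in particular
$|p(x)|\leq J$, we get
\[
\Big|\int_{-\infty}^xup\,dy\Big|\leq\delta\,(N+2J)\leq9M\delta N\leq\frac9{16}N .
\]
As $\im\lam\geq1/\sqrt2$, integrating \eqref{flux} over $]-\infty,x]$ yields
\[
|\psi_1(x)|^2-|\psi_2(x)|^2\geq4\re\lam\,\Big(\frac1{\sqrt2}-\frac9{16}\Big)N>0.
\qedhere
\]
\end{proof}

Under \eqref{H}, we may thus define for $\lam\in\Gamma$
\begin{equation}\label{defl}
r=\frac{\psi_2}{\psi_1}=\frac{m_2}{m_1},\qquad
\ell_u(\lam)=\lam\int_\R u(x)\,r(x,\lam)\,dx .
\end{equation}

\begin{cor}\label{branch}
{\sl If $u$ and $q$ both satisfy \eqref{H}, and if $a_u=a_q$ on $\Gamma$, then
$\ell_u=\ell_q$ on $\Gamma$.}
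\end{cor}

\begin{proof}
Since $|r|<1$ and $u\in L^1(\R)$, the function $\ell_u$ is continuous on $\Gamma$ by
dominated convergence. From $m_1'=\lam ur\,m_1$ and $m_1(-\infty)=1$, we obtain
$a_u=e^{\ell_u}$. The same holds for $q$. Hence $\ell_u-\ell_q$ is a continuous function on
the connected set $\Gamma$ with values in $2i\pi\Z$, and it vanishes at $\lam=0$.
\end{proof}

\subsection{Study of the logarithm at the endpoint}
For $u$ satisfying \eqref{H}, let
\[
\Phi_u=\|u\|_{L^2}^2+2\im\ell_u(e^{i\pi/4}).
\]
We show that $\Phi_u$ is comparable to $\beta_u(1)$, up to an error of order $\delta^4$.

\begin{proposition}\label{riccati}
{\sl Under the assumption \eqref{H}, one has
\begin{equation}\label{Phi}
|\Phi_u-\beta_u(1)|\leq\tfrac12\beta_u(1)+200M\delta_u(1)^4 .
\end{equation}}
\end{proposition}

\begin{proof}
We may suppose that $u\neq0$, so that $\delta>0$. Take $\lam=e^{i\pi/4}$ and $v=-r/\lam$.
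By \eqref{sp}, we have $r'=2i\lam^2r-\lam\bar u-\lam ur^2$, that is
\begin{equation}\label{ric}
v'+2v=\bar u+iuv^2,\qquad\text{and}\qquad \ell_u(e^{i\pi/4})=-i\int_\R uv\,dx .
\end{equation}
Since $|v|<1$, it follows that
\begin{equation}\label{duh}
v(x)=w(x)+i\int_{-\infty}^xe^{-2(x-y)}u(y)v(y)^2\,dy .
\end{equation}
In particular $v\in H^1(\R)$, and
$\|v\|_{L^2}\leq\frac12\|\bar u+iuv^2\|_{L^2}\leq\sqrt M$.

The function $V(x)=\sup_{y\leq x}|v(y)|$ is continuous and tends to $0$ at $-\infty$. By
\eqref{duh} and the Cauchy--Schwarz inequality, $V\leq\delta+\frac12\sqrt M\,V^2$. As
$2\sqrt M\delta<1$, it cannot take the value $2\delta$. Thus $\|v\|_{L^\infty}\leq2\delta$,
and
\begin{equation}\label{eps}
\|uv^2\|_{L^2}\leq\varepsilon,\qquad\|v^3\|_{L^2}\leq\varepsilon,\qquad
\text{with}\quad\varepsilon=4\sqrt M\,\delta^2 .
\end{equation}

Now set $f=\bar u-2v=v'-iuv^2$. Since $w'=\bar u-2w$, we deduce from \eqref{duh} and
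Young's inequality that $\|f-w'\|_{L^2}=2\|v-w\|_{L^2}\leq\varepsilon$. Therefore
\begin{equation}\label{f}
\big|\,\|f\|_{L^2}-\sqrt\beta\,\big|\leq\varepsilon .
\end{equation}
On the other hand, using \eqref{ric} and $u=\bar f+2\bar v$, we find
\[
\Phi_u=\re\int uf\,dx=\|f\|_{L^2}^2+2\re\int\bar vf\,dx .
\]
In the last integral, we substitute $f=v'-iuv^2$, and then $uv=\bar fv+2|v|^2$. Because
$\re\int\bar vv'dx=0$ and $\int|v|^4dx$ is real, this gives
\[
\re\int\bar vf\,dx=\im\int|v|^2uv\,dx=\im\int|v|^2v\bar f\,dx .
\]
Hence $|\Phi_u-\|f\|_{L^2}^2|\leq2\varepsilon\|f\|_{L^2}$ by \eqref{eps}. Together with
\eqref{f}, this leads to
\[
|\Phi_u-\beta|\leq2\varepsilon(\sqrt\beta+\varepsilon)+\varepsilon(2\sqrt\beta+\varepsilon)
\leq\tfrac12\beta+11\varepsilon^2,
\]
which implies \eqref{Phi}.
\end{proof}

\begin{remark}
{\sl The following comment is not needed in the proof. An algebraic soliton has
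$a_u\equiv1$ inside $Q$, so the values of $a_u$ there do not detect its scale. For a nearby
bright soliton, $a_u(\lam)$ is a constant multiple of
$(\lam^2-\zeta)/(\lam^2-\bar\zeta)$, with $\zeta$ close to the negative half-axis, and its
argument drops by almost $2\pi$ when $\lam^2$ passes under $\zeta$. By running along the
boundary of $Q$, the path $\Gamma$ records whether this happens below or above the scale
under consideration.}
\end{remark}

\section{Proof of the main theorem}\label{proof}

\subsection{Strategy of the proof}
Theorem~\ref{main} will be deduced from the following statement, in which time plays no
role.

\begin{theorem}\label{comp}
{\sl Let $u,q\in\cS(\R)$ be such that $\|u\|_{L^2}^2=\|q\|_{L^2}^2\leq M$ and $a_u=a_q$ on
$Q$. Then
\begin{equation}\label{compbeta}
\beta_u(\kappa)\leq C_M\,\beta_q(\kappa),\quad\forall\,\kappa>0 .
\end{equation}}
\end{theorem}

The results of Section~\ref{prelim} give \eqref{compbeta} up to the error
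$\delta_u(\kappa)^4$. By \eqref{F3}, this error is small at some scale $R$ not far above
the frequencies of $q$. Then $u$ has little mass above $R$, and \eqref{F2} allows us to
absorb the error.

\subsection{Comparison of potentials with the same function $a_u$}

\begin{lemma}\label{key}
{\sl Under the assumptions of Theorem~\ref{comp}, there holds, with $K=CM^6$,
\begin{equation}\label{keyineq}
\beta_u(\kappa)\leq K\big(\beta_q(\kappa)+\delta_u(\kappa)^4\big),\quad\forall\,\kappa>0.
\end{equation}}
\end{lemma}

\begin{proof}
By \eqref{sca} and \eqref{scb}, we may take $\kappa=1$, and we omit it from the notation.
If $u$ and $q$ both satisfy \eqref{H}, then $\Phi_u=\Phi_q$ by Corollary~\ref{branch}, and
Proposition~\ref{riccati} gives
\[
\beta_u\leq3\beta_q+400M(\delta_u^4+\delta_q^4).
\]
Otherwise $\max(\delta_u,\delta_q)>1/(16M)$, and
\[
\beta_u\leq M\leq M(16M)^4(\delta_u^4+\delta_q^4).
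\]
In both cases we conclude by \eqref{F1}, according to which $\delta_q^4\leq M\beta_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comp}]
We may assume that $q\neq0$. Set $\eta=1/(16K^2)$ and $L=\exp(C_0M/\sqrt\eta)$, and fix
$\kappa>0$. If $\beta_q(\kappa)\geq\eta$, then
$\beta_u(\kappa)\leq M\leq(M/\eta)\beta_q(\kappa)$.

If $\beta_q(\kappa)<\eta$, define $R_0\in\,]0,\kappa[$ by
\[
R_0^2\,\eta=\kappa^2\beta_q(\kappa).
\]
Since $\kappa^2\beta_q(\kappa)$ is nondecreasing, we have $\beta_q(R_0)\leq\eta$, and so
$\beta_q\leq\eta$ on $[R_0,\infty[$. By \eqref{F3}, there exists $R\in[R_0,LR_0]$ such that
$\delta_u(R)^2\leq C_0M/\ln L=\sqrt\eta$. Applying \eqref{keyineq} at the scale $R$, we get
\[
\beta_u(R)\leq2K\eta=\frac1{8K}.
\]
We now apply \eqref{keyineq} at the scale $\kappa$, and bound the error by \eqref{F2}:
\[
\beta_u(\kappa)\leq K\beta_q(\kappa)+\frac{KM^2R^2}{\kappa^2}+\frac12\beta_u(\kappa).
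\]
As $R^2/\kappa^2\leq L^2\beta_q(\kappa)/\eta$, this shows that
\[
\beta_u(\kappa)\leq2K\Big(1+\frac{M^2L^2}\eta\Big)\beta_q(\kappa).
\]
Thus \eqref{compbeta} holds, with a constant bounded by $e^{CM^7}$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}\label{local}
We shall use two standard results of the local Cauchy theory.

\begin{itemize}
\item[(L1)] (Takaoka \cite{T}.) For each $\rho>0$ there is $T(\rho)>0$ such that every
$u_0$ with $\|u_0\|_{H^{\frac12}}\leq\rho$ gives rise to a solution
$u\in C([-T(\rho),T(\rho)];H^{\frac12}(\R))$ of \eqref{dnls}--\eqref{id}, which depends
continuously on $u_0$ in this space. It is unique among the solutions whose gauge transform
lies in the Fourier restriction space of \cite{T}. This class contains the Schwartz
solutions, and uniqueness in Theorem~\ref{main} is understood in it, locally in time.
\smallskip
\item[(L2)] (Hayashi and Ozawa \cite{HO}; see also \cite[Section~1]{KNV}.) Every
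$u_0\in\cS(\R)$ gives rise to a solution $u\in C^1(I;\cS(\R))$ on a maximal open interval
$I\ni0$, and $I=\R$ if $u$ is bounded in $H^1(\R)$ on $I$.
\end{itemize}

Suppose first that $u_0\in\cS(\R)$ and $\|u_0\|_{L^2}^2\leq M$. By Lemma~\ref{cons} and
Theorem~\ref{comp},
\begin{equation}\label{orbit}
\beta_{u(t)}(\kappa)\leq C_M\,\beta_{u_0}(\kappa),\quad\forall\,t\in I,\ \kappa>0 .
\end{equation}
In view of \eqref{norms} and the conservation of mass, multiplying by $4\kappa^2$ and
letting $\kappa\to\infty$ shows that $u$ is bounded in $H^1(\R)$. Hence $I=\R$ by (L2).
Integrating \eqref{orbit} in $\kappa$ then gives \eqref{bound}.

Now let $u_0\in H^{\frac12}(\R)$ with $\|u_0\|_{L^2}^2\leq M$. Choose $u_0^n\in\cS(\R)$
converging to $u_0$ in $H^{\frac12}(\R)$, with $\|u_0^n\|_{L^2}^2\leq M$. The corresponding
solutions $u^n$ are global and satisfy \eqref{bound}, so that
\[
\rho=1+\sup_{n}\sup_{t\in\R}\|u^n(t)\|_{H^{\frac12}}<\infty .
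\]
Put $T=T(\rho)$. By (L1), the solution $u$ with data $u_0$ exists on $[-T,T]$, and
$u^n\to u$ in $C([-T,T];H^{\frac12}(\R))$. In particular
$\|u(\pm T)\|_{H^{\frac12}}\leq\rho$, and the argument can be repeated from the times
$\pm T,\pm2T,\dots$ with the same $T$. Thus $u$ is global, and $u^n(t)\to u(t)$ in
$H^{\frac12}(\R)$ for every $t$. Passing to the limit, we obtain \eqref{bound} for $u$.

Finally, the bound \eqref{bound} is uniform on bounded sets of data. Uniqueness and
continuous dependence on any compact time interval therefore follow from finitely many
applications of (L1). This proves Theorem~\ref{main}.\qed

\begin{remark}\label{further}
{\sl For $0<s<1$, the integral $\int_0^\infty\beta_u(\kappa)\kappa^{2s-1}d\kappa$ is a
constant multiple of $\|u\|_{\dot H^s}^2$. Hence \eqref{orbit} gives
$\|u(t)\|_{\dot H^s}^2\leq C_M\|u_0\|_{\dot H^s}^2$ for Schwartz solutions and all
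$0<s\leq1$. Moreover, a bounded subset of $L^2(\R)$ is equicontinuous exactly when
$\beta_u(\kappa)\to0$ uniformly on it as $\kappa\to\infty$. So \eqref{orbit} also shows
that the orbits issued from a bounded equicontinuous set of Schwartz data form an
equicontinuous set, as was first proved in \cite{HKV}.}
\end{remark}

\appendix

\section{Proof of Lemma~\ref{cons}}\label{appA}

The conservation of mass follows from
$\partial_t|u|^2+\partial_x\big(2\im(\bar uu_x)+\frac32|u|^4\big)=0$. To deal with $a_u$,
fix $\lam\in Q$ and introduce the matrices
\[
\cU=\begin{pmatrix}0&\lam u\\-\lam\bar u&2i\lam^2\end{pmatrix},\qquad
\Upsilon=\begin{pmatrix}
i\lam^2|u|^2&2\lam^3u-\lam|u|^2u+i\lam u_x\\
-2\lam^3\bar u+\lam|u|^2\bar u+i\lam\bar u_x&4i\lam^4-i\lam^2|u|^2
\end{pmatrix}.
\]
Up to multiples of the identity, they form the Lax pair of \cite{KN}. By \eqref{volterra}
we have $m_x=\cU m$, and a direct computation shows that \eqref{dnls} implies
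\[
\cU_t-\Upsilon_x+[\cU,\Upsilon]=0 .
\]
Since $u\in C^1(I;L^1(\R))$, the solution $m$ of \eqref{volterra} is $C^1$ in $t$ with
values in the bounded continuous functions of $x$. Differentiating \eqref{volterra} in $t$,
we see that $m_t\to0$ as $x\to-\infty$. Consequently $n=m_t-\Upsilon m$ tends to $0$ at
$-\infty$, and it solves $n_x=\cU n$ by the above identity. Because $\im\lam^2\geq0$, we
have $\partial_x|n|^2\leq2|\lam||u||n|^2$, and Gronwall's lemma gives $n=0$. The first
component of this equality reads
\[
\partial_tm_1=i\lam^2|u|^2m_1+\big(2\lam^3u-\lam|u|^2u+i\lam u_x\big)m_2 .
\]
The right-hand side tends to $0$ as $x\to+\infty$, locally uniformly in $t$. Integrating in
$t$ and letting $x\to+\infty$, we conclude that $a_{u(t)}(\lam)$ is constant.\qed

\section{Proof of Lemma~\ref{fourier}}\label{appB}

The estimate \eqref{F1} follows from
$\|w_\kappa\|_{L^\infty}^2\leq\|w_\kappa\|_{L^2}\|w_\kappa'\|_{L^2}$ and
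$\|w_\kappa\|_{L^2}\leq\|u\|_{L^2}/(2\kappa)$.

To prove \eqref{F2}, write $u=u^\flat+u^\sharp$, where $\widehat{u^\flat}$ is the
restriction of $\hat u$ to $\{|\xi|\leq2R\}$. By the Cauchy--Schwarz inequality,
$\|u^\flat\|_{L^\infty}\leq\sqrt{MR}$, so that
$\delta_{u^\flat}(\kappa)\leq\frac12\sqrt{MR/\kappa}$. Next,
$\|u^\sharp\|_{L^2}^2\leq2\beta_u(R)$ and $\beta_{u^\sharp}\leq\beta_u$, so \eqref{F1}
gives $\delta_{u^\sharp}(\kappa)^4\leq\frac12\beta_u(R)\beta_u(\kappa)$. It remains to note
that $\delta_u^4\leq(\delta_{u^\flat}+\delta_{u^\sharp})^4
\leq8(\delta_{u^\flat}^4+\delta_{u^\sharp}^4)$.

Finally, by Fourier inversion and the Cauchy--Schwarz inequality,
\[
\delta_u(\kappa)^2\leq\frac\kappa{2\pi}
\int_\R\frac{|\xi|^{-\frac12}\,d\xi}{\sqrt{\xi^2+4\kappa^2}}
\int_\R\frac{|\xi|^{\frac12}|\hat u(\xi)|^2}{\sqrt{\xi^2+4\kappa^2}}\,d\xi
=C\int_\R\frac{\sqrt{\kappa|\xi|}}{\sqrt{\xi^2+4\kappa^2}}\,|\hat u(\xi)|^2d\xi .
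\]
The integral of the last fraction against $d\kappa/\kappa$ is finite and independent of
$\xi\neq0$. This gives \eqref{F3}.\qed

\end{document}
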